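\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\baselineskip=17pt

\title[Wild Galois representations: a short proof]{Wild Galois representations: A short proof for elliptic curves over a $3$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Coppola determined the $\ell$-adic Galois representation of an elliptic curve over a $3$-adic field when inertia acts through $C_3\rtimes C_4$. We give a short, elementary proof of her theorem, which produces matrices for the representation and treats all residue degrees at once. It needs no point counting and no classification of inertia images or of group representations. The matrices are found by intersecting the curve $Y^2=X^3-X$ with two lines.
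\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\Q_3$, with residue field $k$ of degree $n$ over $\F_3$. Fix an algebraic closure $\overline K$, with valuation $v$ and residue field $\overline k$, and let $K^{nr}\subset\overline K$ be the maximal unramified extension of $K$. We write $G_K=\Gal(\overline K/K)$, and $I_K=\Gal(\overline K/K^{nr})$ for the inertia subgroup. A Frobenius element $\Frob$ is an automorphism over $K$ that induces $x\mapsto x^{3^n}$ on $\overline k$.

An elliptic curve $E/K$ and a prime $\ell\neq3$ give a Tate module $T_\ell(E)=\varprojlim_m E[\ell^m]$, and hence a two-dimensional representation
\[
\rho=\rho_{E,\ell}:G_K\longrightarrow \GL(V),\qquad V=T_\ell(E)\otimes_{\Z_\ell}\overline\Q_\ell .
\]
Through a fixed embedding $\overline\Q_\ell\to\C$ we regard $i\sqrt3$ and $\omega=(-1+i\sqrt3)/2$ as elements of $\overline\Q_\ell$.

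When $E$ has potentially good reduction the group $\rho(I_K)$ is finite, and Kraus \cite{Kraus} determined it in terms of the invariants of $E$. The only non-cyclic possibility is the dicyclic group $C_3\rtimes C_4$ of order $12$. In that case the whole of $\rho$ is described by the following result of Coppola \cite[Theorem 1.1]{Cop}, which we prove again here. We write $D_4$ for the dihedral group of order $8$.

\begin{theorem}\label{mainthm}
Let $E/K$ be an elliptic curve with Weierstrass equation $y^2=f(x)$ and discriminant $\Delta$, and let $\ell\ne3$ be prime. Assume that $E$ has potentially good reduction and that $\rho(I_K)\cong C_3\rtimes C_4$. Choose any fourth root $\Delta^{1/4}$, let $F$ be the field generated over $K$ by $\Delta^{1/4}$ and the roots of $f$, and let $F'$ be its Galois closure over $K$. Then
\[
\rho\cong\chi\otimes\psi,
\]
where $\chi$ is the unramified character with $\chi(\Frob)=(i\sqrt3)^n$, and $\psi$ is the following representation of $\Gal(F'/K)$.

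For even $n$, we have $\Gal(F'/K)\cong C_3\rtimes C_4$ and the character of $\psi$ is
\[
\begin{array}{c|rrrrrr}
\rm class&1&2&3&\rm4A&\rm4B&6\\
\rm size&1&1&2&3&3&2\\
\hline
\psi&2&-2&-1&0&0&1
\end{array}
\]

For odd $n$, we have $\Gal(F'/K)\cong C_3\rtimes D_4$ and the character of $\psi$ is
\[
\begin{array}{c|rrrrrrrrr}
\rm class&1&\rm2A&\rm2B&\rm2C&3&4&\rm6A&\rm6B&\rm6C\\
\rm size&1&1&2&6&2&6&2&2&2\\
\hline
\psi&2&-2&0&0&-1&0&-i\sqrt3&i\sqrt3&1
\end{array}
\]
The classes are labelled in Section \ref{setup}.
\end{theorem}

The proof in \cite{Cop} starts from Kraus's description of the field of good reduction and separates the two parities of $n$. It builds a good model with the help of Kummer theory and ramification groups, and finds the eigenvalues of Frobenius by counting points. For odd $n$ the character table of $C_3\rtimes D_4$ then leaves two candidates for $\psi$. These are told apart by a fixed point count when $n=1$, and by base change of an auxiliary curve over $\Q_3$ in general. The extension to hyperelliptic curves in \cite{CopHyp} follows a similar plan and refers to \cite{Cop} for $p=3$ and odd $n$. The treatment of cyclic wild inertia in \cite{CopCyc} also relies on the same count.

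We keep from \cite{Cop} the idea of following the Galois action on a Legendre-type model with reduction $Y^2=X^3-X$. This method goes back to Serre and Tate \cite[proof of Theorem 2]{ST}, and is developed in general in \cite{DDM}. Two changes make the other steps unnecessary. First, we rescale $y$ by $\Delta^{1/4}/2$. The model is then defined over $F$ from the start, and the structure of $F/K$ follows by comparing two group orders. Second, we use the identity
\[
\pi=s^{-1}-s
\]
between the endomorphisms $\pi(X,Y)=(X^3,Y^3)$ and $s(X,Y)=(X+1,Y)$ of the reduced curve. It says that three points are collinear, and it gives the matrix of Frobenius in terms of that of wild inertia for every $n$, so no sign is left to be determined.

The identity itself is not new. It is the smallest case of the classical expression of Frobenius on an Artin--Schreier curve as a Gauss sum, due to Davenport and Hasse \cite{DH}, and the idea of proving such a formula by exhibiting a principal divisor is found in Coleman \cite{Coleman}. The relation between Frobenius and wild automorphisms of the reduction also underlies the root number computations of Kobayashi \cite{Kob} and Bisatt \cite{Bisatt}.

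Section \ref{preliminaries} lists the textbook facts that we use and proves the identity. In Section \ref{setup} we construct the model and describe $\Gal(F'/K)$, and in Section \ref{action} we compute $\rho$.

\section{Preliminaries}\label{preliminaries}

Apart from the group law, we use three standard facts about elliptic curves. A tilde denotes reduction to $\overline k$.

\begin{itemize}
\item[(A)] An elliptic curve with potentially good reduction has integral $j$-invariant \cite[VII, Proposition 5.5]{Silv}.
\item[(B)] For $c\ne0$ and $\lambda\neq0,1$, the curve $cY^2=X(X-1)(X-\lambda)$ has $j$-invariant $2^8(\lambda^2-\lambda+1)^3/(\lambda^2(\lambda-1)^2)$ \cite[III, Proposition 1.7]{Silv}.
\item[(C)] If $c$, $\lambda$ and $1-\lambda$ are elements of $\overline K$ of valuation $0$, this curve has good reduction. Reduction of points is then a homomorphism, and it is an isomorphism on $\ell^m$-torsion for all $m$ and all primes $\ell\neq3$ \cite[VII, Propositions 2.1 and 3.1; III, Corollary 6.4]{Silv}. In particular, the non-zero $\ell^m$-torsion points have integral coordinates.
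\end{itemize}
The references for (B) and (C) cover $c=1$, and one reduces to this case by rescaling $Y$ by $\sqrt c$.

Fix a primitive fourth root of unity $\zeta_4\in K^{nr}$. On the elliptic curve
\[
\tilde E:Y^2=X^3-X
\]
over $\overline k$, consider the maps
\[
s(X,Y)=(X+1,Y),\quad t(X,Y)=(-X,\tilde\zeta_4Y),\quad \pi(X,Y)=(X^3,Y^3).
\]
They fix the point at infinity $O$, so they are endomorphisms of $\tilde E$.

\begin{lemma}\label{lines}
In the endomorphism ring of $\tilde E$ we have
\[
t^2=-1,\qquad st=ts^{-1},\qquad 1+s+s^{-1}=0,\qquad \pi=s^{-1}-s.
\]
\end{lemma}

\begin{proof}
The first two relations are immediate from the formulae. For the others, take a point $P=(a,b)$ of $\tilde E$ and put $U=X-a$. As the characteristic is $3$, the equation of $\tilde E$ becomes
\[
U^3-U+b^2-Y^2=0.
\]
Recall that the three points of $\tilde E$ on a line, counted with multiplicity, add up to $O$.

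On the line $Y=b$ the equation is $U^3-U=0$. Its roots $0,1,-1$ give the points $P$, $sP$, $s^{-1}P$. Hence $1+s+s^{-1}=0$.

On the line $Y=bU$ the equation is $(U^2-1)(U-b^2)=0$. Its roots $1,-1,b^2$ give the points
\[
(a+1,b)=sP,\qquad (a-1,-b)=-s^{-1}P,\qquad (a+b^2,b^3)=\pi P,
\]
where the last equality uses $a+b^2=a^3$. Hence $s-s^{-1}+\pi=0$.
\end{proof}

\section{Curves with inertia image $C_3\rtimes C_4$}\label{main}

From now on $E$, $F$ and $F'$ are as in Theorem \ref{mainthm}.

\subsection{Setup}\label{setup}

Let $\alpha,\beta,\gamma$ be the roots of the monic cubic $f$, and put $\delta=\Delta^{1/4}/2$. Then $\delta^4=\Delta/16$ is the discriminant of $f$, so we can order the roots in such a way that
\begin{equation}\label{order}
\delta^2=(\beta-\alpha)(\gamma-\beta)(\alpha-\gamma).
\end{equation}
This agrees with the normalisation in \cite{Cop}; see Remark \ref{labels}. By \eqref{order}, the field $F=K(\alpha,\beta,\gamma,\delta)$ has degree at most $12$ over $K$. Set
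\[
\lambda=\frac{\gamma-\alpha}{\beta-\alpha},\qquad c=\lambda(1-\lambda)=\frac{\delta^2}{(\beta-\alpha)^3}.
\]
The substitution
\begin{equation}\label{subst}
x=\alpha+(\beta-\alpha)X,\qquad y=\delta Y
\end{equation}
is defined over $F$, and turns the equation of $E$ into
\begin{equation}\label{model}
cY^2=X(X-1)(X-\lambda).
\end{equation}
Let $L=FK^{nr}$. Since $F(\zeta_4)$ is the splitting field of $f(x)(x^4-\Delta)$, both $F(\zeta_4)$ and $L$ are Galois over $K$.

\begin{lemma}\label{good}
The elements $c$, $\lambda$ and $1-\lambda$ are units, and $\rho$ factors through $\Gal(L/K)$.
\end{lemma}

\begin{proof}
By (B), the $j$-invariant of $E$ is $2^8(1-c)^3/c^2$. Its valuation is $-2v(c)$ if $v(c)>0$, and $v(c)$ if $v(c)<0$. So (A) forces $c$ to be a unit. As $\lambda^2-\lambda+c=0$, both $\lambda$ and $1-\lambda$ are integral, and they are units because their product is $c$.

Thus (C) applies to \eqref{model}. An element of $\Gal(\overline K/L)$ fixes the coefficients of \eqref{subst} and acts trivially on $\overline k$. It therefore does not change the reduction of any point of $E[\ell^m]$, and by (C) it fixes $E[\ell^m]$ pointwise.
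\end{proof}

\begin{lemma}\label{group}
The extension $F/K$ is totally ramified of degree $12$. The group $\Gal(L/K^{nr})$ has order $12$ and is generated by two elements
\begin{align*}
\sigma&:(\alpha,\beta,\gamma,\delta)\mapsto(\beta,\gamma,\alpha,\delta),\\
\tau&:(\alpha,\beta,\gamma,\delta)\mapsto(\alpha,\gamma,\beta,\zeta_4\delta),
\end{align*}
which satisfy $\sigma^3=\tau^4=1$ and $\tau\sigma\tau^{-1}=\sigma^{-1}$. The reduction of \eqref{model} is $\tilde E$, with $\tilde\lambda=-1$ and $\tilde c=1$.
\end{lemma}

\begin{proof}
An element $g\in\Gal(L/K^{nr})$ is determined by the permutation $w$ that it induces on the roots and by the fourth root of unity $\zeta=g(\delta)/\delta$. By \eqref{order} we have $\zeta^2=\sgn(w)$, which leaves $12$ possible pairs $(w,\zeta)$. By Lemma \ref{good}, $\Gal(L/K^{nr})$ surjects onto $\rho(I_K)$, which has order $12$. So all the pairs occur. In particular $\sigma$ and $\tau$ exist; their relations are clear from the definition, and they generate since they have orders $3$ and $4$. From $[F:K]\le12=[FK^{nr}:K^{nr}]$ we get the first assertion.

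Finally, $\tau$ acts trivially on $\overline k$ and $\tau(\lambda)=1/\lambda$, so $\tilde\lambda^2=1$. Since $1-\lambda$ is a unit, $\tilde\lambda=-1$, and then $\tilde c=-2=1$.
\end{proof}

As $F/K$ is totally ramified, restriction identifies $\Gal(L/F)$ with $\Gal(K^{nr}/K)$. From now on $\Frob$ is the Frobenius element of $\Gal(L/K)$ that fixes $F$. It generates $\Gal(L/F)$ topologically, and $\Frob(\zeta_4)=\zeta_4^{3^n}=(-1)^n\zeta_4$. Moreover $F'=F(\zeta_4)$, because $F'$ contains $\tau(\delta)/\delta$. We can now name the conjugacy classes in Theorem \ref{mainthm}.

\begin{itemize}
\item If $n$ is even, then $F'=F$ and $\Gal(F'/K)=\langle\sigma\rangle\rtimes\langle\tau\rangle\cong C_3\rtimes C_4$. The classes, in the order of the first table, are those of
\[
1,\quad \tau^2,\quad \sigma,\quad \tau,\quad \tau^{-1},\quad \sigma\tau^2.
\]
\item If $n$ is odd, then $[F':F]=2$ and $\phi=\Frob|_{F'}$ has order $2$. Evaluating on $\alpha,\beta,\gamma,\delta,\zeta_4$ gives $\phi\sigma=\sigma\phi$ and $\phi\tau\phi=\tau^{-1}$. Hence $\Gal(F'/K)=\langle\sigma\rangle\rtimes\langle\tau,\phi\rangle\cong C_3\rtimes D_4$. The classes, in the order of the second table, are those of
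\[
1,\quad \tau^2,\quad \phi,\quad \tau\phi,\quad \sigma,\quad \tau,\quad \sigma\phi,\quad \sigma^2\phi,\quad \sigma\tau^2.
\]
\end{itemize}

\subsection{The action on the Tate module}\label{action}

We identify $T_\ell(E)$ with $T_\ell(\tilde E)$ by reducing the coordinates $(X,Y)$, as (C) allows.

\begin{lemma}\label{act}
The elements $\sigma$, $\tau$ and $\Frob$ act on $T_\ell(\tilde E)$ as $s$, $t$ and $\pi^n$ respectively.
\end{lemma}

\begin{proof}
Let $P\in E[\ell^m]$ be non-zero, with coordinates $(X,Y)$ on \eqref{model}; these are integral elements of $L$. Applying the three automorphisms to \eqref{subst}, we find that on \eqref{model}
\begin{align*}
\sigma(P)&=\bigl(1+(\lambda-1)\sigma(X),\ \sigma(Y)\bigr),\\
\tau(P)&=\bigl(\lambda\,\tau(X),\ \zeta_4\,\tau(Y)\bigr),\\
\Frob(P)&=\bigl(\Frob(X),\ \Frob(Y)\bigr).
\end{align*}
Now $\tilde\lambda=-1$, so $\tilde\lambda-1=1$, and $\sigma,\tau$ act trivially on $\overline k$. The three points therefore reduce to $(\tilde X+1,\tilde Y)$, $(-\tilde X,\tilde\zeta_4\tilde Y)$ and $(\tilde X^{3^n},\tilde Y^{3^n})$.
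\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We apply Lemma \ref{lines} on $V$. Since $1+s+s^{-1}=0$, every eigenvalue of $s$ is $\omega$ or $\omega^{-1}$. Since $st=ts^{-1}$, the automorphism $t$ exchanges the two corresponding eigenspaces. So there is a vector $e\neq0$ with $se=\omega^{-1}e$, and $(e,te)$ is a basis of $V$. We have $t^2=-1$, $\pi=s^{-1}-s$ and $\omega-\omega^{-1}=i\sqrt3$, so in this basis Lemma \ref{act} gives
\begin{equation}\label{matrices}
\begin{gathered}
\rho(\sigma)=\mat{\omega^{-1}}{0}{0}{\omega},\qquad
\rho(\tau)=\mat{0}{-1}{1}{0},\\
\rho(\Frob)=(i\sqrt3)^n\mat{1}{0}{0}{(-1)^n}.
\end{gathered}
\end{equation}

The number $i\sqrt3$ is an $\ell$-adic unit, so $\chi$ is a continuous character of $\Gal(L/K)$. Put $\psi=\chi^{-1}\otimes\rho$. It agrees with $\rho$ on $\sigma$ and $\tau$, and $\psi(\Frob)$ is diagonal with entries $1,(-1)^n$. The group $\Gal(L/F')$ is topologically generated by $\Frob$ for even $n$ and by $\Frob^2$ for odd $n$. In both cases $\psi$ is trivial on it, and so $\psi$ is a representation of $\Gal(F'/K)$.

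It remains to take traces. The representatives that involve an odd power of $\tau$ have antidiagonal matrices, and so have trace $0$. For the rest we have $\psi(\tau^2)=-1$, $\tr\psi(\sigma)=-1$ and, when $n$ is odd,
\[
\tr\psi(\sigma^r\phi)=\omega^{-r}-\omega^{r}=0,\ -i\sqrt3,\ i\sqrt3\qquad\text{for } r=0,\ 1,\ 2.
\]
This gives all the entries of the two tables.
\end{proof}

\begin{remark}\label{labels}
For even $n$ the character of $\psi$ depends only on the order of an element, so the labelling of roots and classes plays no role. For odd $n$, exchanging two roots replaces $\sigma$ by $\sigma^{-1}$ and so exchanges 6A and 6B. The theorem therefore needs a convention, and the one adopted in \cite[\S3.3]{Cop} is that $\beta-\alpha$ is a square in $F$. This is equivalent to \eqref{order}. Indeed, if \eqref{order} holds then $\delta^2=c(\beta-\alpha)^3$ with $\tilde c=1$, so $c$ is a square in $F$ by Hensel's lemma, and hence so is $\beta-\alpha$. Any ordering for which \eqref{order} fails comes from one for which it holds by exchanging $\alpha$ and $\beta$. This multiplies $\beta-\alpha$ by $-1$, which is not a square in $F$ when $n$ is odd.
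\end{remark}

\begin{remark}
The representation on $H^1_{\text{\'et}}(E_{\overline K},\overline\Q_\ell)$ is dual to $\rho$, so it is given by the inverse transposes of the matrices \eqref{matrices}. This replaces $\chi$ by $\chi^{-1}$ and $\omega$ by $\omega^{-1}$, and for odd $n$ it exchanges the values on 6A and 6B, in agreement with \cite[Remark 3.6]{Cop}.
\end{remark}

\end{document}
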